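# Rank-preserving copies of posets: short proofs from one LYM inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerbner, Methuku, Nagy, Patkós and Vizer proved that, for large $n$, a family of subsets of $[n]$ with no rank-preserving copy of $Y_{h,s}$ or its dual is no larger than the $h$ middle layers. We give a short, self-contained proof by adding $h$ inequalities of LYM type. It works for all $n\ge h+480s$, which is best possible up to the constant $480$. The same lemma gives their two theorems on tree posets, with smaller error terms.

## 1. Introduction

A *layer* of $2^{[n]}$ consists of all sets of one size, and a *$j$-chain* consists of $j$ distinct nested sets. Let $\Sigma(n,h)$ be the total size of the $h$ largest layers, and let $M=\binom n{\lfloor n/2\rfloor}$.

A *rank-preserving copy* of a graded poset $P$ in $\mathcal F\subseteq2^{[n]}$ is an injection $\phi:P\to\mathcal F$ such that $\phi(x)\subset\phi(y)$ whenever $x<y$, and elements of equal rank go to sets of equal size. We write $La_{rp}(n,P)$ for the largest size of a family with no such copy, and similarly when several posets are forbidden.

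Let $Y_{h,s}$ be the poset $x_1<\dots<x_h<y_1,\dots,y_s$, and let $Y'_{h,s}$ be its dual. Our main purpose is to give a simpler proof of the following theorem.

**Theorem 1** (Gerbner, Methuku, Nagy, Patkós, Vizer [2, Theorem 1.4]). *For all $h,s\ge2$ there is $n_0(h,s)$ such that, for $n\ge n_0(h,s)$,*
$$La_{rp}(n,\{Y_{h,s},Y'_{h,s}\})=\Sigma(n,h).$$

We also reprove and sharpen the other two theorems of [2]. A *tree poset* is a poset whose Hasse diagram is a tree. It is *monotone* if it has a unique minimal element or a unique maximal element. Its *height* is the number of elements in a longest chain.

**Theorem 2.** *Let $T$ be a tree poset.*

*(a) If $T$ has height $2$, then $La_{rp}(n,T)=(1+O_T(1/n))M$.*

*(b) If $T$ is monotone of height $3$, then $La_{rp}(n,T)=(2+O_T(1/\sqrt n))M$.*

Theorems 1.2 and 1.3 of [2] are these statements with error term $O_T(\sqrt{\log n/n})$.

### Previous work

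For $s=2$ and copies with no condition on sizes, the bound of Theorem 1 is due to De Bonis, Katona and Swanepoel [1] when $h=2$, and to Methuku and Tompkins [5] for all $h$. For $s=2$ and induced copies, it was proved for all $n\ge h+1$ by Martin, Methuku, Uzzell and Walker [4] and by Tompkins and Wang [8]. Nagy [7] proved results with size restrictions for forks, batons and the butterfly. Theorem 1 settled a conjecture of [4].

The only proof of Theorem 1 for general $h$ and $s$ that I know of is the one in [2]. It gives each set $F$ the weight $\binom n{|F|}$. It then partitions the maximal chains according to their first $h-1$ members that are neither minimal nor maximal in the family, and estimates the average weight in each class. This requires a case distinction based on Chernoff's inequality, and a further estimate for the bias introduced by the partition. The weights are used because the natural LYM inequality is false for these families, as the final remark of [2] shows.

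### What is new

We show that the natural LYM inequality does hold once $16s$ layers are removed from each end of the cube (Proposition 4). The proof covers the family by $h$ antichains and a remainder. The remainder is charged half to the bottom antichain and half to the top one. The removed layers are then handled by retaining a single set from them.

This proof of Theorem 1 needs no weighted chains, no partition into classes of chains and no concentration inequality. It also gives the threshold $n_0=h+480s$.

The only tool is Lemma 3, a variant of Lubell's argument [3]. In the tree theorems it replaces both Kleitman's supersaturation theorem and the two-stage chain partition used in [2].

Several ingredients have precedents.

- Adding two inequalities with coefficient $\frac12$, one for the minimal and one for the maximal members, is the argument of [1] for $h=s=2$. There the same middle family occurs in both inequalities. Our observation is that two different families can be used, since by symmetry it suffices to pay for the lighter one.
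- The antichains come from Mirsky's decomposition [6].
- Retaining one small set extends a remark of Gerbner, recorded in [1], that $\emptyset$ can be replaced by a singleton.
- Estimate (1) below, and its use for families with few supersets in each layer, appear in [7].
- The two greedy embeddings in Section 4 are those of [2].

## 2. The lemma

Let $\mathcal C$ be a uniformly random maximal chain in $2^{[n]}$. The *Lubell mass* of a family $\mathcal G$ is
$$\lambda(\mathcal G)=\sum_{G\in\mathcal G}\binom n{|G|}^{-1}=\sum_{G\in\mathcal G}\Pr(G\in\mathcal C).$$
If $\mathcal G$ is an antichain, the events $G\in\mathcal C$ are disjoint, so $\lambda(\mathcal G)\le1$. This is the LYM inequality.

For every integer $a\ge1$ we have
$$\sum_{i=1}^{a-1}\binom ai^{-1}\le\frac4a.\tag{1}$$
This is clear for $a\le2$. For $a\ge3$ the sum is at most $2/a+(a-3)/\binom a2\le 4/a$.

**Lemma 3.** *Let $k>0$, and let all members of $\mathcal G$ have sizes in $[k,n-k]$. Suppose that in every comparable pair of distinct members, one is chosen to point to the other, and that each member points to at most $d$ sets in each layer. If the members of $\mathcal S\subseteq\mathcal G$ point to nothing, then*
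$$\lambda(\mathcal S)+\Big(1-\frac{8d}k\Big)\lambda(\mathcal G\setminus\mathcal S)\le1.$$

*Proof.* For $G\in\mathcal G$, let $E_G$ be the event that $\mathcal C$ contains $G$ but no set to which $G$ points. These events are disjoint, because of any two members on $\mathcal C$, one points to the other.

Condition on $G\in\mathcal C$, and put $a=|G|$. A given subset of $G$ of size $i$ lies on $\mathcal C$ with probability $1/\binom ai$. A given superset of size $a+i$ does so with probability $1/\binom{n-a}i$. Since $\emptyset,[n]\notin\mathcal G$, estimate (1) shows that $E_G$ fails with conditional probability at most $4d/a+4d/(n-a)\le8d/k$. If $G\in\mathcal S$, it cannot fail. Now use $\sum_G\Pr(E_G)\le1$. ∎

## 3. Proof of Theorem 1

Fix $h,s\ge2$ and put $k=16s$. Call a family *free* if it has no rank-preserving copy of $Y_{h,s}$ or $Y'_{h,s}$. This means that, within the family, the top of any $h$-chain has fewer than $s$ proper supersets in each layer, and the bottom of any $h$-chain has fewer than $s$ proper subsets in each layer. Complementing every member preserves freeness, cardinality and Lubell mass.

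**Proposition 4.** *If $\mathcal F$ is free and all its members have sizes in $[k,n-k]$, then $\lambda(\mathcal F)\le h$.*

*Proof.* Let $\mathcal A$ consist of the sets that are second from the bottom in some $(h+1)$-chain of $\mathcal F$. Let $\mathcal B$ consist of those that are second from the top in some such chain. Complementation exchanges these roles, so we may assume $\lambda(\mathcal B)\le\lambda(\mathcal A)$.

For $1\le i\le h-1$, let $\mathcal L_i$ consist of those $F\in\mathcal F$ for which the longest chain of $\mathcal F$ with top $F$ has exactly $i$ sets. Thus $\mathcal L_1$ is the family of minimal members. Let $\mathcal L_h$ be the family of maximal members. All the $\mathcal L_i$ are antichains. A member lying in none of them is the top of an $h$-chain and is not maximal, so
$$\mathcal F=\mathcal L_1\cup\dots\cup\mathcal L_h\cup\mathcal B .$$

In the disjoint union $\mathcal L_1\cup\mathcal A$, let every set point to its proper subsets. Members of $\mathcal L_1$ point to nothing. A member of $\mathcal A$ is the bottom of an $h$-chain of $\mathcal F$, so it points to fewer than $s$ sets in each layer. Apply Lemma 3 with $d=s$, and argue dually for $\mathcal L_h\cup\mathcal B$. This gives
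$$\lambda(\mathcal L_1)+\tfrac12\lambda(\mathcal A)\le1,\qquad \lambda(\mathcal L_h)+\tfrac12\lambda(\mathcal B)\le1 .$$
Each of the other $h-2$ antichains has mass at most $1$. Therefore
$$\lambda(\mathcal F)\le\sum_{i=1}^h\lambda(\mathcal L_i)+\lambda(\mathcal B)\le\sum_{i=1}^h\lambda(\mathcal L_i)+\tfrac12\lambda(\mathcal A)+\tfrac12\lambda(\mathcal B)\le h.\qquad∎$$

*Proof of Theorem 1.* The union of the $h$ largest layers has no $(h+1)$-chain, so it is free. This gives the lower bound.

For the upper bound, let $m$ be the size of the $h$-th largest layer. Every family $\mathcal G$ satisfies the standard inequality
$$|\mathcal G|\le\Sigma(n,h)+m\big(\lambda(\mathcal G)-h\big).\tag{2}$$
Indeed, $|\mathcal G|-m\lambda(\mathcal G)=\sum_{G\in\mathcal G}\big(1-m/\binom n{|G|}\big)$. This sum is largest for the union of the $h$ largest layers, which includes every positive term and no negative one.

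Call a set *extreme* if its size is at most $k$ or at least $n-k$, and let $N$ be the number of extreme subsets of $[n]$. As $n$ grows, $m$ grows exponentially, while $N$ and $\binom nk$ grow polynomially. So for large $n$ we have $n>2k$ and
$$m>N\binom nk.\tag{3}$$

Let $\mathcal F$ be free. If it has no extreme member, Proposition 4 and (2) give $|\mathcal F|\le\Sigma(n,h)$.

Otherwise, after complementing if necessary, there is $S\in\mathcal F$ with $|S|\le k$. Choose $S'\supseteq S$ with $|S'|=k$, and let $\mathcal F_0$ be the family of non-extreme members of $\mathcal F$. Then $\mathcal F_0\cup\{S'\}$ is free. To see this, note that $S'$ has smaller size than every member of $\mathcal F_0$. In a forbidden copy it would therefore be minimal and alone in its rank, and replacing it by $S$ would give a forbidden copy in $\mathcal F$.

Proposition 4 now gives $\lambda(\mathcal F_0)\le h-1/\binom nk$. By (2) and (3),
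$$|\mathcal F|\le|\mathcal F_0|+N\le\Sigma(n,h)-m\Big/\binom nk+N<\Sigma(n,h).\qquad∎$$

**Remark (the threshold).** Inequality (3) holds whenever $n\ge h+30k=h+480s$. Put $x=n/(15k)\ge2$. Then
$$m=\binom n{\lceil (n-h)/2\rceil}\ge\binom n{15k}\ge x^{15k},\qquad \sum_{i\le k}\binom ni\le\Big(\frac{en}k\Big)^k=(15ex)^k\le x^{7k},$$
where the last step uses $15e<2^6$. Hence $N\binom nk\le2x^{14k}<m$.

On the other hand, the conclusion of Theorem 1 fails for $n=h+2s-4$. Take the $h+1$ middle layers, with set sizes $s-2,\dots,h+s-2$. A copy of $Y_{h,s}$ would send $x_h$ to a set of size $h+s-3$, which has only $s-1$ proper supersets in the family. By symmetry there is no copy of $Y'_{h,s}$ either. So the least valid threshold satisfies
$$h+2s-3\le n_0(h,s)\le h+480s.$$

## 4. Proof of Theorem 2

The lower bounds come from one and two middle layers respectively. For the upper bounds, let $t=|T|$, let $n$ be large, and let $\mathcal F$ have no rank-preserving copy of $T$.

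By Chernoff's inequality, at most $2^{n+1}e^{-2u^2/n}$ sets have size differing from $n/2$ by more than $u$. For $u=\sqrt{n\ln n}$ this number is $O(M/n)$, so we may discard these sets. Then $\mathcal F$ lies in $r=O(\sqrt{n\log n})$ middle layers, and all its set sizes are in $[n/4,3n/4]$.

Call $\mathcal G\subseteq\mathcal F$ *$d$-sparse* if its comparable pairs can be directed so that each member points to at most $d$ sets in each layer. Lemma 3 with $k=n/4$ and $\mathcal S=\emptyset$ gives
$$\lambda(\mathcal G)\le\frac1{1-32d/n}\le1+\frac{64d}n\qquad\text{if $\mathcal G$ is $d$-sparse and } d\le \frac n{64}.\tag{4}$$

**(a)** Consider the bipartite inclusion graph between the members of $\mathcal F$ in two given layers. It has no nonempty subgraph of minimum degree at least $t$. Otherwise we could embed the Hasse diagram of $T$ greedily, starting with a minimal element in the lower layer, and obtain a rank-preserving copy.

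We can therefore delete the vertices one at a time, each having fewer than $t$ remaining neighbours when it is deleted. Let each vertex point to those neighbours. Doing this for every pair of layers shows that $\mathcal F$ is $t$-sparse. By (4),
$$|\mathcal F|\le\lambda(\mathcal F)M\le(1+64t/n)M.$$

**(b)** By complementation, assume that $T$ has a unique minimal element, its root. We claim that if $\mathcal G\subseteq\mathcal F$ lies in $L\le r$ layers, then
$$\lambda(\mathcal G)\le2+128tL/n.\tag{5}$$

Label each member of $\mathcal G$, if possible, by one layer in which it has at least $t$ proper supersets in $\mathcal G$. The unlabelled members form a $t$-sparse family, with every set pointing to its proper supersets.

The labelled members form a $tL$-sparse family in the same way. Indeed, suppose that $R\in\mathcal G$ has $tL$ labelled proper supersets in one layer. Then $t$ of them share a label. Map the root to $R$ and its children to distinct sets among these $t$. Then map its grandchildren greedily to distinct supersets of their parents' images in the layer named by the label. This is a rank-preserving copy of $T$, a contradiction. Since $tL\le n/64$ for large $n$, applying (4) to both families proves (5).

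The case $L=r$ of (5) already gives the bound of [2]. To remove the logarithm, list the $r$ layers by size, $b_1\ge\dots\ge b_r$, and put $b_{r+1}=0$. Let $\lambda_L$ be the Lubell mass of the part of $\mathcal F$ in the first $L$ of them. Summation by parts and (5) give
$$|\mathcal F|=\sum_{L=1}^r(b_L-b_{L+1})\lambda_L\le2b_1+\frac{128t}n\sum_{L=1}^rb_L\le2M+\frac{128t\,2^n}n.$$
Since $2^n=O(\sqrt n\,M)$, this proves (b). ∎

## References

[1] A. De Bonis, G. O. H. Katona, K. J. Swanepoel, *Largest family without $A\cup B\subseteq C\cap D$*, J. Combin. Theory Ser. A 111 (2005), 331–336. arXiv:math/0407373.

[2] D. Gerbner, A. Methuku, D. T. Nagy, B. Patkós, M. Vizer, *Forbidding rank-preserving copies of a poset*, arXiv:1710.09086.

[3] D. Lubell, *A short proof of Sperner's lemma*, J. Combin. Theory 1 (1966), 299.

[4] R. R. Martin, A. Methuku, A. Uzzell, S. Walker, *A simple discharging method for forbidden subposet problems*, arXiv:1710.05057.

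[5] A. Methuku, C. Tompkins, *Exact forbidden subposet results using chain decompositions of the cycle*, arXiv:1411.0415.

[6] L. Mirsky, *A dual of Dilworth's decomposition theorem*, Amer. Math. Monthly 78 (1971), 876–877.

[7] D. T. Nagy, *Forbidden subposet problems with size restrictions*, arXiv:1608.06646.

[8] C. Tompkins, Y. Wang, *On an extremal problem involving a pair of forbidden posets*, arXiv:1710.10760.
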